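\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}

\title{The grazing collision limit of the inelastic Kac model:\\
necessary and sufficient conditions, strong convergence\\ and sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Furioli, Pulvirenti, Terraneo and Toscani proved that, for suitable heavy-tailed data, the inelastic Kac model converges in a Fourier metric to a fractional Fokker--Planck equation when collisions become grazing. For every degree of inelasticity and every grazing family of kernels, we determine exactly which initial data have this property, and we bound the error from both sides. We then show that convergence holds in $L^1$, uniformly in time and for all grazing families, if and only if the even part of the initial density lies in the domain of normal attraction of the equilibrium. Optimal rates are obtained in both distances.
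\end{abstract}

\section{Introduction}

Pulvirenti and Toscani \cite{PT} proposed a dissipative version of Kac's one-dimensional gas, in which two particles with velocities $v,w$ leave a collision with velocities
\[
v^*=v\cos\theta|\cos\theta|^p-w\sin\theta|\sin\theta|^p,\qquad
w^*=v\sin\theta|\sin\theta|^p+w\cos\theta|\cos\theta|^p .
\]
The parameter $p>0$ is the degree of inelasticity, and the angle $\theta\in[-\pi/2,\pi/2]$ occurs at an even rate $b(\theta)$. With $\wh f(\xi)=\int e^{-i\xi v}f(\mathrm dv)$, the velocity distribution $f_b(t)$ solves
\begin{equation}\label{kac}
\partial_t\wh f_b(\xi,t)=2\int_0^{\pi/2}b(\theta)\Big[\wh f_b(\xi\cos^{1+p}\theta,t)\,\re\wh f_b(\xi\sin^{1+p}\theta,t)-\wh f_b(\xi,t)\Big]\dd\theta .
\end{equation}
The initial datum $f_0$ is a probability measure. For each $\alpha>0$, the symmetric stable law $M$ given by
\[
\wh M(\xi)=e^{-\alpha|\xi|^q},\qquad q=\frac2{1+p}\in(0,2),
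\]
is an equilibrium. We fix $p$ and $\alpha$ throughout.

\begin{defi}
A \emph{kernel} is an even function $0\le b\in L^1([-\frac\pi2,\frac\pi2])$ with $\int_0^{\pi/2}b\sin^2\theta\dd\theta=1$. We put
\[
\kappa_a=\int_0^{\pi/2}b(\theta)\sin^{2+2a}\theta\dd\theta,\qquad \kappa=\kappa_1 .
\]
A family or sequence of kernels $\{b_\eps\}$ is \emph{grazing} if $\kappa(b_\eps)\to0$ as $\eps\to0$.
\end{defi}

We write $f_\eps=f_{b_\eps}$. The expected limit of $f_\eps$ is the solution of the fractional Fokker--Planck equation $\partial_tf=-2\alpha(-\partial_v^2)^{q/2}f+(1+p)\partial_v(vf)$ with datum $f_0$, namely
\begin{equation}\label{fp}
\wh f(\xi,t)=\wh f_0\big(\xi e^{-(1+p)t}\big)\exp\big(-\alpha|\xi|^q(1-e^{-2t})\big).
\end{equation}
Furioli, Pulvirenti, Terraneo and Toscani \cite{FPTT} measured the error by
\[
D(b)=\sup_{t\ge0,\ \xi\ne0}\frac{|\wh f_b(\xi,t)-\wh f(\xi,t)|}{|\xi|^q}.
\]
Their main theorem states that $D(b_\eps)\to0$ when $0<p\le1$, the kernels are supported in $0<c_\eps\le|\theta|\le d_\eps\to0$, and $f_0$ is an even density satisfying two conditions. The first is
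\begin{equation}\tag{A}\label{A}
\lim_{\xi\to0}\frac{1-\re\wh f_0(\xi)}{|\xi|^q}=\alpha ,
\end{equation}
that is, the even part of $f_0$ is in the domain of normal attraction of $M$. The second, (B), is that $\xi^{1-q}\partial_\xi\wh f_0$ exists and is uniformly $\delta$-H\"older continuous on bounded subsets of $(0,\infty)$, for some $\delta\in(0,1)$. They remark that evenness can be replaced by zero momentum, and they state no rate.

For the elastic model ($p=0$) the limit is due to Toscani \cite{To}. Fournier and Godinho \cite{FG} obtained a Wasserstein rate, uniform in time, for data with four moments; our notion of grazing family is modelled on theirs. Tassi \cite{Ta} proved uniform-in-time $L^1$ estimates, for smooth data, for a linear nonlocal approximation of the fractional Fokker--Planck equation. The large-time behaviour of the inelastic model with a fixed kernel is studied in \cite{PT,BLR,BLM,GR}. We know of no improvement of the theorem of \cite{FPTT} itself.

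Our first result (Theorem \ref{t:fourier}) replaces its hypotheses by a necessary and sufficient condition, valid for all $p>0$. Define the \emph{defect}
\[
\Delta(b)=\sup_{\xi>0}\frac{|\wh f_0(\xi)|}{1+\xi^q}\,
\left|\frac1{\xi^q}\int_0^{\pi/2}b(\theta)\big(1-\re\wh f_0(\xi\sin^{1+p}\theta)\big)\dd\theta-\alpha\right|,
\]
and consider the centring condition, which is void for $p\ge1$:
\begin{equation}\tag{C}\label{C}
\text{if $p<1$, then $f_0$ has a finite first moment and zero mean.}
\end{equation}
Then $D(b_\eps)\to0$ if and only if \eqref{C} holds and $\Delta(b_\eps)\to0$. In that case $D+\kappa^{q/2}$ and $\Delta+\kappa^{q/2}$ are comparable, and the exponent $q/2$ cannot be raised. In particular (B) is superfluous. Condition \eqref{A} is necessary if all families are allowed, although not for an individual family.

The second result (Theorem \ref{t:strong}) is that, for an arbitrary density $f_0$, condition \eqref{A} is equivalent to
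\[
\sup_{t\ge0}\|f_\eps(t)-f(t)\|_{L^1}\longrightarrow0\quad\text{for every grazing family.}
\]
The third (Theorem \ref{t:rates}) gives optimal rates. For angles of size $\eps$, the hypotheses of \cite{FPTT} imply $D=O(\eps^{(1+p)\delta}+\eps^q)$. The moment condition $\int|v|^{q+\delta}|f_0-M|<\infty$ of \cite{PT}, with $q+\delta\le2$, gives the optimal $L^1$ rate $\eps^{(1+p)\delta}+\eps^{q+\delta}$ on every half-line $t\ge t_0>0$.

We use the tree representation of Wild and McKean \cite{Wi,McK}, developed for the inelastic model in \cite{BLR,BLM}, and read it as a fragmentation process \cite{Be}. Integration along the characteristics of the limit equation comes from \cite{FPTT}. The regularity assumed there is replaced here by an average over dilations of size $\sqrt\kappa$, as in $K$-functional arguments of approximation theory. The strong estimates adapt Prokhorov's splitting of an absolutely continuous component \cite{Pr} and the replacement method for stable limits in total variation (see \cite{RY,LXY}).

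\section{Preliminary results}

For $\xi\ge0$ we use the variables
\[
x=\xi^q,\qquad \tau=2t,\qquad y=xe^{-\tau},\qquad \gamma=1-e^{-\tau}.
\]
Negative $\xi$ are recovered by conjugation. Put $g(x,\tau)=\wh f_b(\xi,t)$, $u=\re g$ and $h=(1-u)/x$, with initial values $g_0,u_0,h_0$, and let $\psi=1-u_0$. Formula \eqref{fp} becomes $F(x,\tau)=g_0(y)e^{-\alpha\gamma x}$.

Let $\nu$ be the image of $b(\theta)\dd\theta$ on $(0,\pi/2)$ under $\theta\mapsto\sin^2\theta$, and let $S\in(0,1)$ be a random variable with law $s\,\nu(\mathrm ds)$. Then $\kappa_a=\E S^a$ and
\[
\Delta=\sup_{x>0}\frac{|g_0(x)\beta(x)|}{1+x},\qquad\text{where}\quad \beta(x)=\E h_0(Sx)-\alpha .
\]
We set $\Lambda=\max\{1,\alpha,\sup h_0\}$; it is finite under \eqref{A}. The total variation norm, which is the $L^1$ norm on densities, is written $\|\cdot\|$. The even part of $f_0$ is $\mu$. For a measure $\eta$ and $m>0$, $\eta_m$ is the image of $\eta$ under $v\mapsto m^{1/q}v$. We recall the classical facts that $M_m*M_{m'}=M_{m+m'}$, $M(v)\asymp(1+|v|)^{-1-q}$ and $|M^{(k)}(v)|\le C_k(1+|v|)^{-1-q-k}$.

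Consider the following process in the time $\tau$. Initially there is one fragment, of mass $1$ and label $0$. Independently of the others, a fragment of mass $m$ splits at rate $\nu(\mathrm ds)$ into one of mass $(1-s)m$, which keeps the label, and one of mass $sm$, which gets a new label. At time $\tau$ there are finitely many masses $m_j>0$, with sum $1$. We write $Z=m_0$. For continuous $\varphi$ with $|\varphi|\le1$, let
\[
T\varphi(x,\tau)=\E\Big[\varphi(xZ)\prod_{j\ge1}u_0(xm_j)\Big].
\]

\begin{lem}\label{l:rep}
We have $g=Tg_0$ and $u=Tu_0$. Thus
\begin{equation}\label{rep}
f_b(t)=\E\big[(f_0)_Z*\mu_{m_1}*\mu_{m_2}*\cdots\big],\qquad f(t)=(f_0)_{e^{-\tau}}*M_\gamma .
\end{equation}
Every $w=T\varphi$ satisfies
\begin{equation}\label{lin}
\partial_\tau w(x)=\int\big[w((1-s)x)\,u(sx)-w(x)\big]\nu(\mathrm ds).
\end{equation}
Moreover, for $a\ge1$,
\begin{gather}
\E Z=e^{-\tau},\qquad \Var Z=e^{-2\tau}(e^{\kappa\tau}-1)\le\kappa e^{-\tau},\label{var}\\
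\tau e^{-a\tau}\kappa_{a-1}\le\E\sum_{j\ge1}m_j^a\le\gamma\,\kappa_{a-1}.\label{mom}
\end{gather}
\end{lem}

\begin{proof}
Conditioning on the first split gives \eqref{lin} with $Tu_0$ in place of $u$. Since $Tu_0=\re Tg_0$, the function $Tg_0$ solves \eqref{kac} in the new variables. Bounded solutions are unique by Gronwall's lemma, so $g=Tg_0$.

Let $\Phi(a)=\int(1-(1-s)^a)\nu(\mathrm ds)$. The same conditioning gives
\begin{equation}\label{exact}
\E Z^a=e^{-\tau\Phi(a)},\qquad \E\sum_{j\ge0}m_j^a=e^{-\tau\Phi(a)+\tau\kappa_{a-1}}.
\end{equation}
Now use $1\le\Phi(a)\le a$, $\Phi(2)=2-\kappa$, and $k\tau\le e^{k\tau}-1\le k(e^\tau-1)$ for $0\le k\le1$.
\end{proof}

Let $N(x)=\int\min(1,v^2x^{2/q})f_0(\mathrm dv)$. The function $z\mapsto\int_1^2(1-\cos(z\lambda^{1/q}))\dd\lambda/\lambda$ is comparable to $\min(1,z^2)$. Hence
\begin{equation}\label{trunc}
\psi(x)\le2N(x)\le C\int_x^{2x}\psi(z)\frac{\mathrm dz}z .
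\end{equation}
It follows that $f_0(|v|>R)\le C\Lambda R^{-q}$. Conversely, as $q<2$, the bound $f_0(|v|>R)=O(R^{-q})$ implies $\Lambda<\infty$.

This tail bound carries some regularity with it. For $0<\rho\le1$ put
\[
\omega(\rho)=\sup_{x>0,\ 0<a\le\rho}\frac{|g_0((1+a)x)+g_0((1-a)x)-2g_0(x)|}{x}.
\]

\begin{lem}\label{l:omega}
If $\Lambda<\infty$ and \eqref{C} holds, then $\omega(\rho)\le C\Lambda\rho^q$. If $g_0\in C^2(0,\infty)$ and $x|g_0''|\le L$, then $\omega(\rho)\le2L\rho^2$.
\end{lem}

\begin{proof}
The second claim is Taylor's formula. For the first, write $(1\pm a)^{1/q}=1+n\pm d$, with $0\le d\le Ca$ and $|n|\le Ca^2$. The second difference equals
\[
2\int e^{-iv\xi(1+n)}\big(\cos(v\xi d)-1\big)f_0(\mathrm dv)+2\big[\wh f_0((1+n)\xi)-\wh f_0(\xi)\big].
\]
The first term has modulus at most $2\Lambda d^qx$. The bracket vanishes if $q=1$. If $q<1$, it is bounded by $\int\min(2,|v\xi n|)f_0(\mathrm dv)\le C\Lambda|n|^qx$. If $q>1$, condition \eqref{C} gives $|\wh f_0{}'(\xi)|\le\int|v|\min(2,|v\xi|)f_0(\mathrm dv)\le C\Lambda\xi^{q-1}$, and the bracket is bounded by $C\Lambda|n|x$.
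\end{proof}

\section{Convergence in the Fourier metric}

Formally, expanding \eqref{lin} for small $s$ gives $\partial_\tau g+x\partial_xg=-xg\,\E h(Sx,\tau)$. The limit equation has $\alpha$ in place of $\E h(Sx,\tau)$, and at time $0$ the difference is $\beta(x)$. We show that this initial discrepancy governs the error at all times.

\begin{theo}\label{t:fourier}
Let $p>0$ and let $f_0$ be a probability measure.
\begin{enumerate}[\rm(a)]
\item Suppose $\Lambda<\infty$ and put $\cE=\kappa+\omega(\sqrt\kappa)$. There is $C=C(p,\alpha,\Lambda)$ such that, for every kernel,
\[
D\le C(\Delta+\cE)\qquad\text{and}\qquad\Delta\le C(D+\cE).
\]
Under \eqref{C} we have $\cE\le C\kappa^{q/2}$. If $xg_0''$ is bounded, then $\cE=O(\kappa)$.
\item For a given grazing family, $D(b_\eps)\to0$ if and only if \eqref{C} holds and $\Delta(b_\eps)\to0$.
\item $D(b_\eps)\to0$ for every grazing family if and only if \eqref{A} and \eqref{C} hold.
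\end{enumerate}
\end{theo}

The main step is an explicit approximation of the solution. When $\Lambda<\infty$, put $\Delta_0=\sup_{0<x\le1/(2\Lambda)}|\beta(x)|$. On this interval $u_0\ge1/2$, and $|\beta|\le\Lambda$ everywhere. Therefore
\begin{equation}\label{d0}
\Delta_0\le3\Delta,\qquad |\beta(x)|\le\Delta_0+2\Lambda^2x\quad(x>0).
\end{equation}

\begin{prop}\label{p:key}
Let $\Lambda<\infty$, and let $\varphi=g_0$ or $\varphi=1$. For all $x>0$ and $\tau\ge0$,
\begin{equation}\label{key}
\Big|T\varphi(x,\tau)-\varphi(y)\,e^{-\alpha\gamma x-\tau y\beta(y)}\Big|\le Cx\,\big(\cE+\gamma^2\Delta_0\big),
\end{equation}
with $C=C(\alpha,\Lambda)$. For $\varphi=1$, the term $\cE$ can be replaced by $C(p,\Lambda)\kappa^{q/2}$.
\end{prop}

\begin{proof}
The last assertion follows by applying \eqref{key} and Lemma \ref{l:omega} to $\mu$, which has the same $u_0$ and satisfies \eqref{C}. In Steps 1--3 we assume that $g_0\in C^2(0,\infty)$ and $x|g_0''|\le L$, with $L\ge1$, and we prove \eqref{key} with $\kappa L$ in place of $\cE$. Let $w=T\varphi$ and $B=1+\sqrt x+\gamma x$.

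\medskip\noindent\emph{Step 1: derivatives.} For $a>0$, Taylor's formula gives
\[
x|\varphi'(x)|\le a^{-1}|\varphi((1+a)x)-\varphi(x)|+aLx/2,
\]
and the same holds for $u_0$. The choice $a=(Lx)^{-1/2}$ yields $x|\varphi'|\le3\sqrt{Lx}$. For $u_0$, the choice $a=L^{-1/2}$ and the bound $0\le\psi\le\Lambda x$ yield $|u_0'|\le C\sqrt L$.

Differentiate the product that defines $w$. Since $\sum_{j\ge1}m_j=1-Z$ has mean $\gamma$,
\[
x|\partial_xw|\le C\sqrt L\,(\sqrt x+\gamma x),\qquad x|\partial_x^2w|\le L+CL(\gamma\sqrt x+\gamma x).
\]
Both are at most $CLB$, and $B$ increases with $x$. Consequently, for $0<s<1$,
\begin{gather*}
|w((1-s)x)-w(x)|\le CLBs,\\
|w((1-s)x)-w(x)+sx\,\partial_xw(x)|\le CLB\int_{(1-s)x}^x\frac{z-(1-s)x}z\dd z\le CLBs^2x .
\end{gather*}
(For $s>1/2$ the first inequality follows from $|w|\le1$.) Also $0\le h\le\Lambda$, because $1-\prod_j u_0(xm_j)\le\sum_j\psi(xm_j)$. Substituting $u(sx)=1-sx\,h(sx)$ in \eqref{lin}, we obtain
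\begin{equation}\label{step1}
\partial_\tau w+x\partial_xw+xw\,\E h(Sx,\tau)=O(\kappa LBx).
\end{equation}

\noindent\emph{Step 2: the coefficient.} For $a_j\in[0,2]$, telescoping gives $|1-\prod(1-a_j)-\sum a_j|\le\sum_{i<j}a_ia_j$. Since $\sum_{i<j}m_im_j\le1-Z$, we get
\[
\Big|h(x,\tau)-\E\sum_{j\ge0}m_jh_0(xm_j)\Big|\le\Lambda^2\gamma x .
\]
Replace $x$ by $Sx$, with $S$ independent of the fragments, and average:
\[
\E h(Sx,\tau)=\alpha+\E\sum_{j\ge0}m_j\beta(xm_j)+O(\kappa\gamma x).
\]
By \eqref{d0} and \eqref{mom}, the terms with $j\ge1$ contribute $O(\gamma\Delta_0+\kappa\gamma x)$.

For $j=0$, consider $\phi(z)=z\beta(z)=\E[\psi(Sz)/S]-\alpha z$. It satisfies $z|\phi''|\le L$, so
\[
|\phi(z)-\phi(y)-\phi'(y)(z-y)|\le L\big(z\log(z/y)-z+y\big)\le L(z-y)^2/y .
\]
Take $z=xZ$, whose mean is $y$. Then \eqref{var} gives $|\E[Z\beta(xZ)]-e^{-\tau}\beta(y)|\le\kappa L$. Thus \eqref{step1} becomes
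\begin{equation}\label{step2}
\partial_\tau w+x\partial_xw+x\big(\alpha+e^{-\tau}\beta(y)\big)w=O\big(x(\gamma\Delta_0+\kappa LB)\big).
\end{equation}

\noindent\emph{Step 3: characteristics.} Fix $x$ and $\tau$. For $y\le z\le x$ let $\Gamma(z)=w(z,\log(z/y))$ and $\bar\gamma(z)=1-y/z\le\gamma$. By \eqref{step2},
\[
\Gamma'+k\Gamma=O\big(\gamma\Delta_0+\kappa L(1+\sqrt x+x\bar\gamma(z))\big),\qquad k(z)=\alpha+\frac yz\beta(y).
\]
We have $\Gamma(y)=\varphi(y)$ and $\int_y^xk=\alpha\gamma x+\tau y\beta(y)$. Moreover $k\ge\alpha\bar\gamma\ge0$, because $\beta\ge-\alpha$. The left side of \eqref{key} is therefore at most
\[
C\int_y^xK(z)\big(\gamma\Delta_0+\kappa L(1+\sqrt x+x\bar\gamma(z))\big)\dd z,\qquad K(z)=\exp\Big(-\alpha\int_z^x\bar\gamma\Big).
\]
Here $\int K\le x-y=\gamma x$ and $\int K\bar\gamma\le1/\alpha$. Since $\int_z^x\bar\gamma\ge(x-z)^2/(2x)$, also $\int K\le C\sqrt x$. These three bounds give $Cx(\gamma^2\Delta_0+\kappa L)$, as required.

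\medskip\noindent\emph{Step 4: general data.} Let $\rho=\sqrt\kappa$ and assume, as we may, that $\omega=\omega(\rho)<\infty$. Fix a smooth even probability density $\chi$ supported in $[-\frac12,\frac12]$, and put
\[
\chi_\rho(\lambda)=\rho^{-1}\chi\big((\lambda-1)/\rho\big),\qquad \tilde g_0(x)=\int g_0(\lambda x)\chi_\rho(\lambda)\dd\lambda .
\]
This is the transform of a mixture of dilates of $f_0$. It satisfies $\tilde h_0\le\Lambda$ and $|\tilde g_0-g_0|\le\omega x$. Hence replacing $g_0$ by $\tilde g_0$ changes $\beta$ and $\Delta_0$ by at most $\omega$, and changes $T\varphi$ by at most $\omega x\sum m_j=\omega x$. The exponent $\alpha\gamma x+\tau y\beta(y)$ is nonnegative for both data, so the second term in \eqref{key} changes by at most $\omega y(1+\tau)\le\omega x$.

It remains to estimate $\tilde g_0''$. Differentiation gives
\[
x^2\tilde g_0''(x)=\int g_0(\lambda x)\,(\lambda^2\chi_\rho)''\dd\lambda .
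\]
The weight annihilates affine functions and has $L^1$ norm $O(\rho^{-2})$. On $I=[1-\frac\rho2,1+\frac\rho2]$, let $Q(\lambda)$ be $g_0(\lambda x)$ minus its affine interpolant at the endpoints. Let $|Q|$ be maximal at $\lambda_0$, and let $d$ be the distance from $\lambda_0$ to $\partial I$. One of $Q(\lambda_0\pm d)$ vanishes and $d/\lambda_0\le\rho$, so
\[
|Q(\lambda_0)|\le|Q(\lambda_0+d)+Q(\lambda_0-d)-2Q(\lambda_0)|\le2\omega x .
\]
(This is Whitney's inequality for second differences.) Steps 1--3 thus apply to $\tilde g_0$ with $L=1+C\omega/\kappa$, and $\kappa L\le C\cE$.
\end{proof}

Next we show that the assumptions $\Lambda<\infty$ and \eqref{C} lose nothing.

\begin{lem}\label{l:nec}
If $\Delta(b)<\infty$ for some kernel, then $\Lambda<\infty$. If $D(b)<\infty$ for some kernel, then $\Lambda<\infty$ and \eqref{C} holds.
\end{lem}

\begin{proof}
Here constants may depend on $b$ and $f_0$. If $\Delta<\infty$, then $\int\psi(sx)\nu(\mathrm ds)\le Cx$ for small $x$. By \eqref{trunc}, $\int N(sx)\nu(\mathrm ds)\le Cx$ for small $x$. As $N$ is nondecreasing, $N(x)=O(x)$, and so $\Lambda<\infty$.

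Now let $D<\infty$. Taking real parts gives $1-u(x,\tau)\le\psi(xe^{-\tau})+(\alpha+D)x$. By \eqref{exact}, $\E\sum_{j\ge0}m_j^2=e^{-2\tau(1-\kappa)}\to0$ as $\tau\to\infty$. We can therefore fix $\tau\ge\log32$ and $0<m_*<e^{-\tau}$ such that
\[
\Omega=\{m_*\le m_j\le1/32\text{ for all }j\ge0\}
\]
has probability at least $1/2$. On $\Omega$ there are at most $1/m_*$ fragments. So for small $x$ we have there $\sum\psi(xm_j)\le1$, and hence $1-\prod u_0(xm_j)\ge\frac12\sum\psi(xm_j)$. This proves
\begin{equation}\label{renew}
\tfrac12\,\E\Big[1_\Omega\sum_{j\ge0}\psi(xm_j)\Big]\le\psi(xe^{-\tau})+Cx
\end{equation}
for small $x$. The left side is bounded, so \eqref{renew} holds for all $x>0$ after enlarging $C$.

Define $a>0$ by $m_*^a=1/2$, and put
\[
W(z)=\min(1,1/z)\,\min(z,1/z)^a,\qquad \Theta(\lambda)=\int_0^\infty\psi(x)W(x/\lambda)\frac{\mathrm dx}x<\infty .
\]
For $m_*\le m\le1/32$ we have $W(z/m)\ge\frac12\min(1,me^\tau)W(ze^\tau)\ge16m\,W(ze^\tau)$. Thus $\Theta(\lambda m)\ge16m\,\Theta(\lambda e^{-\tau})$. Integrating \eqref{renew} against $W(x/\lambda)\dd x/x$ gives
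\[
4\Theta(\lambda e^{-\tau})\le\Theta(\lambda e^{-\tau})+C\lambda .
\]
Hence $\Theta(\lambda)=O(\lambda)$, and $\Lambda<\infty$ by \eqref{trunc}.

Finally let $q>1$. The tail bound shows that $f_0$ has a finite mean $\bar v$. Since $g=\E g_0(xZ)+O(x)$ and $F=g_0(y)+O(x)$, as $\xi\to0$ we have
\[
g-F=-i\bar v\xi\,\big(\E Z^{1/q}-e^{-\tau/q}\big)+o(\xi).
\]
For $\tau>0$ the last factor is negative, by the strict Jensen inequality. So $D<\infty$ forces $\bar v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fourier}]
(a) The bounds on $\cE$ are Lemma \ref{l:omega}. Let $G=Fe^{-\tau y\beta(y)}$ be the approximation of $g$ in \eqref{key}. We claim that
\begin{equation}\label{up}
|G-F|\le C\,|g_0(y)\beta(y)|\min(1,\tau y)\le Cx\Delta .
\end{equation}
If $\beta(y)\ge-\alpha/2$, then $\gamma x\ge\tau y$ gives $|G-F|\le|g_0(y)\beta(y)|\,\tau y\,e^{-\alpha\tau y/2}$. If $\beta(y)<-\alpha/2$, both exponents in $F$ and $G$ are still nonpositive, so $|G-F|\le|g_0(y)|\min(1,\tau y|\beta(y)|)$. The first inequality in \eqref{up} follows in both cases. The second holds because $(1+y)\min(1,\tau y)\le(1+\tau)y\le x$. Together with \eqref{key} and \eqref{d0}, this yields $D\le C(\Delta+\cE)$.

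If $\tau(1+y)\le1$, then $x\le3y$, $\gamma x\le2$ and $|\tau y\beta(y)|\le\Lambda$. Hence
\begin{equation}\label{low}
|G-F|\ge c\,\tau x\,|g_0(y)\beta(y)|\qquad\text{when }\tau(1+y)\le1 .
\end{equation}
Take $\tau=\tau_0/(1+y)$, with $\tau_0\le1$, and then the supremum over $y$. By \eqref{key} and \eqref{d0},
\[
c\tau_0\Delta\le D+C\cE+C\tau_0^2\Delta .
\]
Since $\Delta\le\Lambda<\infty$, a small fixed $\tau_0$ gives $\Delta\le C(D+\cE)$.

(b) This follows from (a) and Lemma \ref{l:nec}.

(c) Under \eqref{A}, for every $a>0$ there is $C_a$ with $|h_0(x)-\alpha|\le a+C_ax$ for all $x$. Thus $\Delta\le a+C_a\kappa$, and $\Delta(b_\eps)\to0$ for every grazing family.

Conversely, by (b) and Lemma \ref{l:nec} we may assume \eqref{C}, $\Lambda<\infty$, and $\Delta\to0$ along every family. Let $y_0=1/(2\Lambda)$ and $x_n\to0$. By continuity of $h_0$, there are kernels $b_n$ for which $S$ is so concentrated near $x_n/y_0$ that $\{b_n\}$ is grazing and
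\begin{equation}\label{conc}
\beta_n(y_0)-\big(h_0(x_n)-\alpha\big)\to0 .
\end{equation}
By \eqref{d0}, $\beta_n(y_0)\to0$. So $h_0(x_n)\to\alpha$, which is \eqref{A}.
\end{proof}

\section{Strong convergence}

We call $f_0$ \emph{nonsingular} if its absolutely continuous part is not zero. From now on constants may depend on $f_0$ and $t_0$. Condition \eqref{C} is not needed in this section.

\begin{theo}\label{t:strong}
Let $p>0$.
\begin{enumerate}[\rm(a)]
\item Let $\{b_\eps\}$ be a grazing family with $\Delta(b_\eps)\to0$. If $f_0$ is a density, then
\begin{equation}\label{L1}
\lim_{\eps\to0}\ \sup_{t\ge0}\|f_\eps(t)-f(t)\|=0 .
\end{equation}
If $f_0$ is only nonsingular, the same holds on $t\ge t_0$ for every $t_0>0$.
\item For a probability density $f_0$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item condition \eqref{A} holds;
\item \eqref{L1} holds for every grazing family;
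\item $f_\eps(t)\to f(t)$ weakly for every $t>0$ and every grazing family.
\end{enumerate}
\end{enumerate}
\end{theo}

The necessary smoothing is produced by the small fragments.

\begin{lem}\label{l:smooth}
Let $f_0$ be nonsingular, with $\Lambda<\infty$ and $\liminf_{x\to0}h_0(x)>0$. Let $\gamma_0>0$. There is $C$ such that, for all finite families of positive numbers with $\gamma_0\le\sum m_j\le1$,
\[
\mu_{m_1}*\mu_{m_2}*\cdots=\sigma+\cR,\qquad\|\sigma\|_{W^{2,1}(\R)}\le C,\qquad\|\cR\|\le C\sum m_j^2 .
\]
\end{lem}

\begin{proof}
Convolve the absolutely continuous part of $\mu$ with a sufficiently concentrated even Schwartz probability density whose Fourier transform has compact support. Call the result $\mu^\flat$ and put $\mu^\sharp=\mu-\mu^\flat$. Then $\|\mu^\flat\|\le1$ and $\|\mu^\sharp\|\le\lambda$ for some $\lambda\in[\frac12,1)$, and $\wh{\mu^\flat}$ vanishes for $x=|\xi|^q>R_0$. Nonsingularity gives $|u_0(x)|<1$ for $x>0$. With the assumption on $h_0$, this implies $|u_0(x)|\le e^{-cx}$ on $[0,R_0]$.

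Order the masses so that $m_1\ge m_2\ge\cdots$, and let $n=\lfloor\gamma_0/(2m_1)\rfloor$. Splitting the first $n$ factors successively, we obtain the decomposition with $\sigma=\sum_{k=1}^n\sigma^k$ and
\begin{align*}
\sigma^k&=\mu^\sharp_{m_1}*\cdots*\mu^\sharp_{m_{k-1}}*\mu^\flat_{m_k}*\mu_{m_{k+1}}*\cdots,\\
\cR&=\mu^\sharp_{m_1}*\cdots*\mu^\sharp_{m_n}*\mu_{m_{n+1}}*\cdots .
\end{align*}
Clearly $\|\cR\|\le\lambda^n\le Cm_1^2$. On the support of $\wh{\sigma^k}$ we have $m_jx\le R_0$ for all $j\ge k$. Also $\sum_{j>k}m_j\ge\gamma_0/2$. Hence $|\wh{\sigma^k}|\le\lambda^{k-1}e^{-c\gamma_0x/2}$, and $\|\sigma^{(l)}\|_\infty\le C_l$ for every $l$.

For an even positive measure $\eta$ put $[\eta]=\sup_{\xi\ne0}(\|\eta\|-\wh\eta(\xi))/|\xi|^q$. Then
\[
[\eta_m]=m[\eta],\qquad[\eta*\eta']\le[\eta]\,\|\eta'\|+\|\eta\|\,[\eta'],\qquad\eta(|v|>R)\le C[\eta]R^{-q},
\]
the last as in \eqref{trunc}. This quantity is finite for $\mu$, $\mu^\flat$ and $|\mu^\sharp|$. So $|\sigma^k|$ is dominated by an even measure $\eta$ with $[\eta]\le C\lambda^k$, and $\int_{|v|>R}|\sigma|\le CR^{-q}$.

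On intervals $I$ of length at least $1$, the Gagliardo--Nirenberg inequality reads
\[
\|\sigma^{(i)}\|_{L^1(I)}\le C_l\Big(\|\sigma\|_{L^1(I)}^{1-i/l}\|\sigma^{(l)}\|_{L^1(I)}^{i/l}+\|\sigma\|_{L^1(I)}\Big),\qquad 0\le i\le l .
\]
For $I=\pm[2^k,2^{k+1}]$, $k\ge0$, the right side is at most $C2^{k(i/l-q(1-i/l))}$. This is summable in $k$ for $i\le2$ once $l$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:strong}]
(a) By Lemma \ref{l:nec}, $\Lambda<\infty$. We first show that $\liminf_{x\to0}h_0>0$. Fix one kernel of the family with $\Delta_0\le\alpha/2$, and $s_0>0$ with $\Lambda\PP(S<s_0)\le\alpha/4$. For $z\le1/(2\Lambda)$ we have $\E h_0(Sz)\ge\alpha/2$, so $[s_0z,z]$ contains a point $x'$ with $h_0(x')\ge\alpha/4$. On the other hand, splitting the integral that defines $\psi(x')$ at $|v|=x^{-1/q}$ gives
\[
\psi(x')\le C_1(x'/x)^{2/q}\psi(x)+C_1x .
\]
For small $x$ take $z=K_1x/s_0$, where $K_1=1+8C_1/\alpha$. Then $\psi(x')\ge2C_1x$, and hence $\psi(x)\ge(s_0/K_1)^{2/q}x$. Thus Lemma \ref{l:smooth} applies.

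By Proposition \ref{p:key} with $\varphi=1$, together with \eqref{d0} and \eqref{up},
\[
|g-F|\le\E|g_0(xZ)-g_0(y)|+Cx(\kappa^{q/2}+\Delta).
\]
Since $\Var Z\le\kappa$ and $g_0$ is uniformly continuous on $[0,x]$, we get $\sup_\tau|g-F|\to0$ for each $x$. Let $\phi^\ell$ be the centred Gaussian density of variance $\ell^2$. By dominated convergence, $(f_\eps(t)-f(t))*\phi^\ell\to0$ uniformly in $v$ and $t$. These are differences of probability densities, and $\{f(t)\}_{t\ge0}$ is tight. Therefore
\begin{equation}\label{moll}
\sup_{t\ge0}\|(f_\eps(t)-f(t))*\phi^\ell\|\to0\qquad\text{for each }\ell>0 .
\end{equation}

It remains to remove $\phi^\ell$. Let $t\ge t_0$ and $\gamma_0=(1-e^{-2t_0})/2$. By \eqref{var}, $1-Z\ge\gamma_0$ outside an event of probability $C\kappa$. Apply Lemma \ref{l:smooth} to $(m_j)_{j\ge1}$ in \eqref{rep} and use \eqref{mom}:
\[
\|f_\eps(t)*\phi^\ell-f_\eps(t)\|\le C(\ell+\kappa).
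\]
Also $\|f(t)*\phi^\ell-f(t)\|\le C\ell$, because of the factor $M_\gamma$. With \eqref{moll}, this proves convergence on $t\ge t_0$.

Let $t\le t_0$ and let $f_0$ be a density. Now $Z\ge e^{-2t_0}/2$ outside an event of probability $C\kappa$. The first factors in \eqref{rep} show that both differences above are at most $C\kappa+\sup_{\ell'\le C\ell}\|f_0*\phi^{\ell'}-f_0\|$. The supremum tends to $0$ with $\ell$, so \eqref{L1} follows.

\medskip
(b) We saw that \eqref{A} gives $\Delta(b_\eps)\to0$, so (i) implies (ii), and (ii) implies (iii). Assume (iii). Passing to even parts, we may take $f_0$ even.

Suppose that $\Lambda=\infty$. Then there are $v_n\to\infty$ such that $s_n=f_0(|v|>v_n)$ satisfies $s_nv_n^q\to\infty$. Choose a grazing sequence with $S\in[s_n,2s_n]$, take $\tau=1$, and let $J=\{j\ge1:m_j\ge s_n/10\}$. The fragments with $j\ge1$ outside $J$ satisfy $\sum m_j^2\le s_n/10$. By \eqref{mom} and H\"older's inequality,
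\[
(e^{-2}-\tfrac1{10})s_n\le\E\sum_{j\in J}m_j^2\le(\E\,\#J)^{1/3}(4s_n^2)^{2/3}.
\]
Thus $\E\,\#J\ge c/s_n$, while always $\#J\le10/s_n$. For independent symmetric variables, L\'evy's inequality states that $\PP(\max|Y_j|>R)\le2\PP(|\sum Y_j|>R)$. Applied in \eqref{rep} with $R_n=(s_n/10)^{1/q}v_n\to\infty$, it gives
\[
f_{b_n}(\tfrac12)\big(|v|>R_n\big)\ge\tfrac12\,\E\big[1-(1-s_n)^{\#J}\big]\ge c\,s_n\E\,\#J\ge c'>0 .
\]
This contradicts tightness. Hence $\Lambda<\infty$.

Given $x_n\to0$, choose kernels as in \eqref{conc}. For fixed small $\tau>0$, (iii) gives $g-F\to0$ at $x=y_0e^\tau$. By \eqref{key} with $\Delta_0\le\Lambda$, and by \eqref{low}, $\limsup_n|\beta_n(y_0)|\le C\tau$. As $\tau$ is arbitrary, $h_0(x_n)\to\alpha$.
\end{proof}

For a single family, we do not claim that $\Delta(b_\eps)\to0$ is necessary for \eqref{L1}.

\section{Rates of convergence}

A \emph{scaled family} has the form $b_\eps(\theta)=c_\eps b(\theta/\eps)$, where $b$ is a kernel extended by zero and $c_\eps$ is the normalizing constant. For such a family $\kappa_a\asymp\eps^{2a}$.

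\begin{theo}\label{t:rates}
Let $p>0$.
\begin{enumerate}[\rm(a)]
\item Let $0<\delta\le q$. If \eqref{C} holds and $\re\wh f_0(\xi)=1-\alpha|\xi|^q+O(|\xi|^{q+\delta})$ as $\xi\to0$, then for every kernel
\[
D(b)\le C\big(\kappa_{\delta/q}+\kappa^{q/2}\big).
\]
\item Let $0<\delta\le2-q$, and suppose that the probability measure $f_0$ satisfies
\begin{equation}\label{pseudo}
\int\min(1,v^2/R^2)\,|f_0-M|(\mathrm dv)\le KR^{-q-\delta}\qquad(R>0).
\end{equation}
Then for every $t_0>0$ and every kernel
\[
\sup_{t\ge t_0}\|f_b(t)-f(t)\|\le C\big(\kappa_{\delta/q}+\kappa^{(q+\delta)/2}\big).
\]
\item Both bounds are optimal. In each case, and for each admissible $\delta$, some smooth even density satisfies the hypotheses and also the reverse inequality, with a positive constant, along every scaled family as $\eps\to0$.
\end{enumerate}
\end{theo}

Conditions \eqref{A} and (B) give $\xi^{1-q}\partial_\xi\wh f_0=-\alpha q+O(\xi^\delta)$, so the data of \cite{FPTT} satisfy the hypotheses of (a). Condition \eqref{pseudo} holds if $\int|v|^{q+\delta}|f_0-M|<\infty$. It allows atoms, and therefore $t_0=0$ is impossible in (b): as $t\to0$, $f_b(t)\to f_0$ in total variation, whereas $f(t)$ is a density for $t>0$.

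\begin{proof}
(a) Since $h_0$ is bounded, $|h_0(x)-\alpha|\le Cx^{\delta/q}$ for all $x$. So $\Delta\le C\kappa_{\delta/q}$, and Theorem \ref{t:fourier} applies.

\medskip
(b) Put $r=q+\delta$ and $\gamma_0=(1-e^{-2t_0})/6$. We may assume $\kappa\le1/2$. Condition \eqref{pseudo} passes to $\mu$ and gives $|\wh\mu-\wh M|\le2K|\xi|^r$, hence \eqref{A}. It also forces $f_0$ to be nonsingular, since otherwise $|f_0-M|\ge M$. So Lemma \ref{l:smooth} applies.

We first replace the small fragments by stable laws. The measure $\mu-M$ is even and has mass zero. Writing the convolution in terms of second differences, we get
\begin{equation}\label{ideal}
\|\sigma*(\mu_m-M_m)\|\le C\|\sigma\|_{W^{2,1}}\int\min(1,m^{2/q}v^2)|\mu-M|(\mathrm dv)\le C\|\sigma\|_{W^{2,1}}\,m^{r/q}.
\end{equation}
By \eqref{var} and \eqref{mom}, outside an event of probability $C\kappa$ we have $1-Z\ge3\gamma_0$ and $\max_{j\ge1}m_j\le\gamma_0$. The labels $j\ge1$ can then be divided into two groups, each of mass at least $\gamma_0$.

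Decompose the convolution over the second group as $\sigma+\cR$, by Lemma \ref{l:smooth}. Replacing $\mu_{m_j}$ by $M_{m_j}$ in the first group, one factor at a time, costs at most $2\|\cR\|+C\sum m_j^{r/q}$ by \eqref{ideal}. The first group now contributes $M_m$ with $m\ge\gamma_0$. Using this factor as $\sigma$ in \eqref{ideal}, we replace the second group. By \eqref{mom},
\begin{equation}\label{repl}
\big\|f_b(t)-\E\big[(f_0)_Z*M_{1-Z}\big]\big\|\le C(\kappa+\kappa_{\delta/q}).
\end{equation}

Next we replace $Z$ by its mean $z_0=e^{-\tau}\le1-6\gamma_0$. Let $\Xi_v(z)$ be the translate of $M_{1-z}$ by $z^{1/q}v$, with $M_0$ the Dirac mass at $0$. Since $\int\Xi_v(z)M(\mathrm dv)=M$ for every $z$,
\begin{equation}\label{canc}
\E\big[(f_0)_Z*M_{1-Z}\big]-f(t)=\int\big(\E\,\Xi_v(Z)-\Xi_v(z_0)\big)(f_0-M)(\mathrm dv).
\end{equation}
For $0<z\le1-3\gamma_0$, the bounds on $M^{(k)}$ and the inequality $1/q>1/2$ give
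\[
\|\Xi_v'(z)\|\le C(1+|v|)z^{-1/2},\qquad\|\Xi_v''(z)\|\le C(1+v^2)z^{-3/2}.
\]
As $\int_{z_0}^z(z-\zeta)\zeta^{-3/2}\dd\zeta=2z_0^{-1/2}(\sqrt z-\sqrt{z_0})^2$, we obtain
\[
\|\Xi_v(z)-\Xi_v(z_0)-(z-z_0)\Xi_v'(z_0)\|\le C(1+v^2)\,z_0^{-3/2}(z-z_0)^2 .
\]
This also holds for $1-3\gamma_0<z\le1$, because there $z-z_0\ge3\gamma_0$ and $\|\Xi_v(z)\|=1$. By \eqref{var}, $z_0^{-3/2}\Var Z=e^{-\tau/2}(e^{\kappa\tau}-1)\le2\kappa$. Thus the integrand in \eqref{canc} has norm at most $C\min(1,\kappa(1+v^2))$. By \eqref{pseudo}, the norm of \eqref{canc} is at most $C(\kappa+\kappa^{r/2})$. With \eqref{repl} and $r\le2$, this proves (b).

\medskip
(c) We use a standard decay estimate. Let $\phi$ be smooth outside a finite set, with all derivatives rapidly decreasing at infinity. Suppose that $|\phi^{(k)}(\xi)|\le C_k|\xi-\xi_0|^{r-k}$ for all $k\ge0$ near each exceptional point $\xi_0$, where $r>0$. Then
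\begin{equation}\label{decay}
|\mathcal F^{-1}\phi(v)|\le C(1+|v|)^{-1-r}.
\end{equation}
Indeed, after integration by parts, the dyadic piece at distance $2^{-n}$ from $\xi_0$ contributes at most $C_k2^{-n(1+r)}(1+2^{-n}|v|)^{-k}$.

For $r_1=q+\delta$ and $q\le r_2\le2$ define
\begin{equation}\label{ex}
\wh f_0(\xi)=\wh M(\xi)\big(1+c_1|\xi|^{r_1}+c_2\,\xi^4|1-\xi^2|^{r_2}\big).
\end{equation}
By \eqref{decay} and $M\asymp(1+|v|)^{-1-q}$, this is a smooth, even, positive probability density when $c_1,c_2>0$ are small. With $r_2=q$ it satisfies the hypotheses of (a). With $r_2=r_1<2$ it satisfies \eqref{pseudo}, by \eqref{decay}. With $r_2=r_1=2$ it also satisfies \eqref{pseudo}, because $f_0-M$ is then a combination of derivatives of $M$ of order at least two.

We have $g_0(z)=e^{-\alpha z}(1+c_1z^a+c_2\Psi(z))$, where $a=r_1/q>1$ and $\Psi(z)=z^{4/q}|1-z^{2/q}|^{r_2}\ge0$. Fix any $\tau>0$ and take $x=e^\tau$, so that $y=1$ and $F=e^{-\alpha x}(1+c_1)$. Expand the product in $g=Tg_0$ and discard nonnegative terms. Using Jensen's inequality and \eqref{mom},
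\begin{align*}
e^{\alpha x}(g-F)&\ge c_1\big(\E(xZ)^a-1\big)+c_1x^a\,\E\sum_{j\ge1}m_j^a+c_2\,\E\Psi(xZ)\\
&\ge c_1\tau\kappa_{\delta/q}+c_2\,\E\Psi(xZ).
\end{align*}

Let $Y=xZ-1$. By \eqref{exact}, for $k=0,\dots,4$,
\[
\E(1+Y)^k=1+\tau\int\big((1-s)^k-1+ks\big)\nu(\mathrm ds)+O(\kappa^2).
\]
Hence $\E Y^2\asymp\kappa$ and $\E Y^4=\tau\kappa_3+O(\kappa^2)$, which is $O(\kappa^2)$ for a scaled family. By the Paley--Zygmund and Chebyshev inequalities, $c\sqrt\kappa\le|Y|\le1/2$ with probability at least $c>0$ when $\eps$ is small. So $\E\Psi(xZ)\ge c\kappa^{r_2/2}$, and
\begin{equation}\label{lowex}
g-F\ge c\big(c_1\kappa_{\delta/q}+c_2\kappa^{r_2/2}\big).
\end{equation}
Both $D$ and $\|f_\eps(t)-f(t)\|$ are bounded below by a positive multiple of $|g-F|$ at this point.
\end{proof}

We close with two examples concerning Theorem \ref{t:fourier}. First take $c_1=0$ and $r_2=q$ in \eqref{ex}. Then $h_0=\alpha+O(x)$, so $\Delta=O(\kappa)$, whereas \eqref{lowex} gives $D\ge c\kappa^{q/2}$ along scaled families. The remainder $\kappa^{q/2}$ in Theorem \ref{t:fourier}(a) therefore cannot be reduced.

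The second example shows that \eqref{A} is not necessary for an individual family. For small $c>0$, \eqref{decay} shows that
\[
g_0(x)=e^{-\alpha x}\big(1+c\,x\cos(\log x)\big)
\]
defines an even probability density. Here $h_0(x)=\alpha-c\cos(\log x)+O(x)$ has no limit at $0$. Choose $b_\eps$ so that $\log S$ is uniform on $[2\log\eps-2\pi,\,2\log\eps]$; this family satisfies the support condition of \cite{FPTT}. Then $\E\cos(\log(Sx))=0$ for every $x$, so $\Delta=O(\eps^2)$. Since $xg_0''$ is bounded, Theorem \ref{t:fourier} gives $D(b_\eps)=O(\eps^2)$, and Theorem \ref{t:strong} gives \eqref{L1}.

\begin{thebibliography}{99}\small
\bibitem{BLM} F. Bassetti, L. Ladelli, D. Matthes, Central limit theorem for a class of one-dimensional kinetic equations, \emph{Probab. Theory Related Fields} 150 (2011), 77--109.
\bibitem{BLR} F. Bassetti, L. Ladelli, E. Regazzini, Probabilistic study of the speed of approach to equilibrium for an inelastic Kac model, \emph{J. Stat. Phys.} 133 (2008), 683--710.
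\bibitem{Be} J. Bertoin, \emph{Random Fragmentation and Coagulation Processes}, Cambridge University Press, 2006.
\bibitem{FG} N. Fournier, D. Godinho, Asymptotic of grazing collisions and particle approximation for the Kac equation without cutoff, \emph{Comm. Math. Phys.} 316 (2012), 307--344.
\bibitem{FPTT} G. Furioli, A. Pulvirenti, E. Terraneo, G. Toscani, The grazing collision limit of the inelastic Kac model around a L\'evy-type equilibrium, \emph{SIAM J. Math. Anal.} 44 (2012), 827--850; arXiv:1105.5045.
\bibitem{GR} E. Gabetta, E. Regazzini, Complete characterization of convergence to equilibrium for an inelastic Kac model, arXiv:1202.3633.
\bibitem{LXY} X. Li, L. Xu, H. Yang, Stable central limit theorem in total variation distance, arXiv:2312.04001.
\bibitem{McK} H. P. McKean, Speed of approach to equilibrium for Kac's caricature of a Maxwellian gas, \emph{Arch. Rational Mech. Anal.} 21 (1966), 343--367.
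\bibitem{Pr} Yu. V. Prokhorov, A local theorem for densities, \emph{Dokl. Akad. Nauk SSSR} 83 (1952), 797--800.
\bibitem{PT} A. Pulvirenti, G. Toscani, Asymptotic properties of the inelastic Kac model, \emph{J. Stat. Phys.} 114 (2004), 1453--1480.
\bibitem{RY} S. T. Rachev, J. E. Yukich, Rates for the CLT via new ideal metrics, \emph{Ann. Probab.} 17 (1989), 775--788.
\bibitem{Ta} N. Tassi, Time asymptotics and scaling limits for a nonlocal Fokker--Planck equation with heavy-tailed kernel, arXiv:2602.00375.
\bibitem{To} G. Toscani, The grazing collisions asymptotics of the non cut-off Kac equation, \emph{RAIRO Mod\'el. Math. Anal. Num\'er.} 32 (1998), 763--772.
\bibitem{Wi} E. Wild, On Boltzmann's equation in the kinetic theory of gases, \emph{Proc. Cambridge Philos. Soc.} 47 (1951), 602--609.
\end{thebibliography}

\end{document}
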